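\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Spectra Near the Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{{}}
By a classical theorem of Menshov (see \cite{Ba}, chap.~XV), every measurable
function on the circle $\TT$ is the sum of an almost everywhere convergent
trigonometric series. Kozma and Olevski\u\i\ \cite{KO} studied which sets of
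frequencies suffice for this.

\begin{defn}[\cite{KO}]
A set $\Lambda\subset\ZZ$ is called a \emph{Menshov spectrum} if each
measurable $f:\TT\to\mathbb C$ is the a.e.\ limit of the symmetric partial sums
of some series $\sum_{n\in\Lambda}c_ne^{int}$.
\end{defn}

They showed that for any $w(k)\to\infty$ there is a Menshov spectrum of the
form $\{\pm k^2+o(w(k))\}$, and left open whether the cubes have the same
property. Here and below, such a formula describes one positive and one
negative frequency for each $k\ge1$.

We show that the answer is negative, and find the critical power of the
perturbation in every degree. The proof uses Vojta's height inequality, whose
status is described in section \ref{input}.

\begin{thm}\label{T1}
Let $P\in\ZZ[x]$ have degree $m\ge3$ and a positive leading coefficient.
\begin{enumerate}
\item If $\theta<m-2$, then no set $\Lambda=\{\pm P(k)+O(k^\theta)\}\subset\ZZ$
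is a Menshov spectrum. In fact, a series with frequencies in $\Lambda$
converges in measure only if $\sum|c_n|^2<\infty$.
\item For any $w(k)\to\infty$ there is a symmetric Menshov spectrum
$\Lambda=\{\pm P(k)+o(k^{m-2}w(k))\}$.
\end{enumerate}
\end{thm}

Thus the cubes withstand every perturbation of size $k^{1-\epsilon}$. Part (2)
is a simple application of the construction in \cite{KO}, and is included to
show that the exponent in part (1) is sharp.

\subsection{{}}
The obstruction behind part (1) is of independent interest.

\begin{defn}[Rudin \cite{Ru}]
For $p>2$, a set $\Lambda\subset\ZZ$ is a \emph{$\Lambda(p)$ set} if
$\|f\|_p\le C\|f\|_2$ for all trigonometric polynomials $f$ with spectrum in
$\Lambda$.
\end{defn}

Our main result is the following.

\begin{thm}\label{T2}
The cubes form a $\Lambda(4)$ set:
\[
\Bigl\|\sum c_ke^{ik^3t}\Bigr\|_4\le C\Bigl(\sum|c_k|^2\Bigr)^{1/2}
\]
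with an absolute constant $C$. More generally, if $P$ is as in theorem
\ref{T1} and $\theta<m-2$, then any sequence of integers
\begin{equation}\label{lambda}
\lambda(k)=P(k)+O(k^\theta),\qquad k=1,2,\ldots
\end{equation}
forms a $\Lambda(4)$ set.
\end{thm}

In particular, in an arbitrary finite set $A$ of cubes the equation $a+b=c+d$
has $O(|A|^2)$ solutions, and $\|\sum_{a\in A}e^{iat}\|_1$ is of order
$|A|^{1/2}$.

\subsection{{}}
The $\Lambda(p)$ problem for polynomial sequences goes back to \cite{Ru}. For
the cubes, Gabdullin and Konyagin \cite{GK} proved the $\Lambda(4)$ inequality
when $k$ is confined to an interval $[N,N+N^{2/3-\epsilon}]$. The recent paper
\cite{arcs} treats unperturbed polynomial frequencies in short intervals
$[N,N+N^\gamma]$. Vasilyev \cite{Va} obtained an $L^4$ estimate for polynomial
spectra of degree at least three when the moduli of the coefficients are
monotone. Theorem \ref{T2} restricts neither the range nor the coefficients.
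It fails for squares: the $\Lambda(4)$ constant of the first $N$ squares is of
order $(\log N)^{1/4}$, see Demeter \cite{De}.

The usual way to verify the $\Lambda(4)$ property is to bound the number of
representations of an integer as a sum or a difference of two frequencies. For
unperturbed $m$-th powers with $m\ge4$, such a bound follows from Vojta's
inequality through the theorem of Caporaso, Harris and Mazur \cite{CHM}. That
argument says nothing about perturbations. For cubes it is unavailable
altogether, because the number of representations is unbounded \cite{Ma}.

\subsection{{}}\label{input}
We rely on Vojta's inequality with truncated counting function for points of
bounded degree, stated in section \ref{sVojta}. It was conjectured in
\cite{Vo}. Two proofs were released in December 2026, by Alp\"oge and a
collaborator \cite{Al} and by OpenAI (\cite{OAI}, theorem A). They are very
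recent, and we have not checked them. A reader who does not wish to rely on
them should read theorem \ref{T2} and part (1) of theorem \ref{T1} as
consequences of conjecture 2.3 of \cite{Vo}.

Some of our devices also come from elsewhere. Passing to a high power of a
variety to get uniform bounds is the idea of \cite{CHM}; it was applied to
integral points by Abramovich \cite{Ab}. Nonstandard fields were used for
integral points by Robinson and Roquette \cite{RR}. Vojta's inequality was
applied to $L^p$ estimates for toral eigenfunctions in \cite{torus}. Reading
an additive quadruple as an equality of differences in two ways is central,
for a different purpose, in \cite{De}.

In section \ref{sPrel} we show that the solutions of
$\lambda(x)-\lambda(y)=n$ in a dyadic range lie on a curve of bounded degree.
Curves with many integer points are studied in section \ref{sCurves}. In
section \ref{sClusters} we deduce theorem \ref{T2} for $m\ge4$, and in section
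\ref{sCubes} we treat $m=3$. Theorem \ref{T1} is proved in section
\ref{sMenshov}.

\section{Preliminaries}\label{sPrel}

\subsection{Notations}
Fix a sequence (\ref{lambda}). We may assume that $\theta\ge0$ and, after
discarding finitely many terms, that $\lambda$ is positive and increasing. Let
$c_P$ be the leading coefficient of $P$, and put
\[
\kappa=m-2-\theta>0,\qquad F(x,y)=P(x)-P(y).
\]
All constants may depend on the sequence $\lambda$.

We fix an embedding $\Qbar\subset\mathbb C$ and write $h$ for the absolute
logarithmic height; see \cite{BG} for the standard facts about heights. For a
place $v$ of a number field $L$, the absolute value $|\cdot|_v$ extends the
usual one on $\QQ$. If $v$ is finite, $p_v$ is the prime below it. \emph{Sums
over places are always taken with the weights} $[L_v:\QQ_v]/[L:\QQ]$, so they
do not depend on the choice of $L$.

The letter $S$ stands for a finite set of places of $\QQ$ containing $\infty$.
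We write $v\in S$ if $v$ lies over $S$, and set $s(S)=\sum_{p\in S}\log p$.
Suppose that $L=\QQ(\alpha_1,\dots,\alpha_j)$ has degree at most $M$, and that
the primes of $S$ are those ramified in $L$. Then
\begin{equation}\label{disc}
\frac{\log|\operatorname{disc}L|}{[L:\QQ]}\le s(S)+C_M,\qquad
s(S)\le C_M\sum_i\bigl(h(\alpha_i)+1\bigr).
\end{equation}

The Weil functions of a divisor $D$ are denoted by $g_{D,v}$, so that
$h_D=\sum_vg_{D,v}+O(1)$. Inequalities between Weil functions are understood
up to bounded errors which vanish over all but finitely many primes.

We shall repeatedly use the following observation.
\begin{quote}
$(*)$ Let $\cP$ be a subset of an affine space. If a nonzero polynomial of
degree $d$ vanishes on $\cP^k$, then a nonzero polynomial of degree at most
$d$ vanishes on $\cP$.
\end{quote}
Indeed, substitute points of $\cP$ for the arguments one after another, for as
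long as the polynomial can be kept nonzero.

\subsection{Clusters}
By the Littlewood--Paley and Minkowski inequalities, it suffices to prove
theorem \ref{T2} for $N\le k\le2N$, uniformly in $N\ge2$. The coefficients may
be taken nonnegative. We call
\[
\cC(n)=\{(x,y)\in\ZZ^2\cap[N,2N]^2:\ \lambda(x)-\lambda(y)=n\}
\]
a \emph{cluster}. On it,
\begin{equation}\label{near}
F(x,y)=n+O(N^\theta).
\end{equation}
Given $a_k\ge0$ with $\sum a_k^2=1$, and a set $G$ of pairs, put
$\mu(G)=\sum_{(x,y)\in G}a_xa_y$. Then
\[
\cE:=\Bigl\|\sum a_ke^{i\lambda(k)t}\Bigr\|_4^4=\sum_n\mu(\cC(n))^2 .
\]
Let $\cA(\gamma)$ be the supremum of $\cE$ over all $N$ and all such $a$
supported on a subinterval of $[N,2N]$ of length at most $N^\gamma$. We have
$\cA(\gamma)=1$ for $\gamma<0$, and must prove that $\cA(1)<\infty$.

\begin{lem}\label{Lbox}
Let $a$ be supported anywhere in $[N,2N]$, and let $\beta<1$.
\begin{enumerate}
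\item $\sum_n\mu\bigl(\cC(n)\cap\{|x-y|\le N^\beta\}\bigr)^2\le C\cA(\beta)$.
\item If $G_j$ are disjoint sets, each contained in one cluster and in one
square of side $N^\beta$, then $\sum_j\mu(G_j)^2\le C\cA(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $[N,2N]$ into intervals $I$ of length $N^\beta$, and let
$f_I=\sum_{k\in I}a_ke^{i\lambda(k)t}$. Then
$\sum_I\|f_I\|_4^2\le\cA(\beta)^{1/2}$, and $\mu(\cC(n)\cap(I\times J))$ is the
$n$-th Fourier coefficient of $f_I\overline{f_J}$.

The first sum is at most $\|\sum f_I\overline{f_J}\|_2^2$, where $I$ and $J$
are equal or adjacent. The second is at most
$C\sum_{I,J}\|f_I\overline{f_J}\|_2^2$, since each $G_j$ meets boundedly many
sets $I\times J$. By H\"older's inequality both are at most
$C(\sum_I\|f_I\|_4^2)^2$.
\end{proof}

\subsection{Vojta's inequality}\label{sVojta}
The form we need is conjecture 2.3 of \cite{Vo}.

\begin{vojta}
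Let $X$ be a smooth projective variety over a number field, $K$ a canonical
divisor, $H$ an ample divisor and $D$ a reduced normal crossings divisor. Given
$M\ge1$ and $\epsilon>0$, there is a proper closed subset $Z\subset X$ such
that all points $Q\notin Z$ of degree at most $M$ satisfy
\[
h_{K+D}(Q)\le N^{(1)}(D,Q)+d(Q)+\epsilon h_H(Q)+O(1).
\]
\end{vojta}

Here, if $L$ is the field of definition of $Q$, then
$d(Q)=\log|\operatorname{disc}L|/[L:\QQ]$. The term $N^{(1)}(D,Q)$ is the sum
of $\log\operatorname{Norm}\mathfrak p/[L:\QQ]$ over the primes $\mathfrak p$ of
$L$ at which $Q$ meets $D$. By (\ref{disc}), whenever $L$ is unramified outside
$S$ we obtain
\begin{equation}\label{V}
h_{K+D}(Q)\le 2s(S)+\sum_{v\notin S}\min\{g_{D,v}(Q),\log p_v\}
+\epsilon h_H(Q)+O(1).
\end{equation}
Neither $Z$ nor the $O(1)$ depends on $S$. It will be essential that the
coefficient of $s(S)$ does not depend on $X$.

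The case $D=0$ shows that rational points on a variety of general type are not
Zariski dense. By theorem 1.1 of \cite{CHM}, it follows that \emph{the number
of rational points on a smooth curve of genus $g\ge2$ over $\QQ$ is bounded in
terms of $g$}.

\begin{lem}\label{Lform}
Let $W$ be a smooth irreducible closed subvariety of an affine space over
$\Qbar$, of dimension $r$. Let $\omega\ne0$ be a regular $r$-form on $W$,
written in finitely many ways as
\[
\omega=\varphi_j\,\frac{du_{j1}}{u_{j1}}\wedge\dots\wedge\frac{du_{jr}}{u_{jr}}
\]
with rational functions $\varphi_j,u_{jl}$. Given $M$ and $\epsilon>0$, there
is a proper closed $Z\subset W$ such that
\[
\sum_{v\in S}\log\min_j|\varphi_j(Q)|_v\ge-2s(S)-\epsilon h(Q)-O(1)
\]
for all $S$ and all points $Q\notin Z$ of degree at most $M$ whose coordinates
are $S$-integral and unramified outside $S$.
\end{lem}

\begin{proof}
Take a resolution $X$ of the projective closure of $W$ on which the divisors of
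all the $u_{jl}$ are supported in a normal crossings divisor $D$. Let
$K=\operatorname{div}\omega$. A wedge product of logarithmic derivatives has at
most simple poles, so $K+D\ge\operatorname{div}\varphi_j$. Hence
$g_{K+D,v}(Q)\ge-\log|\varphi_j(Q)|_v$ for every $j$ and $v$.

The poles of $\omega$ lie over the hyperplane at infinity. Therefore
$g_{K,v}(Q)\ge0$ for $v\notin S$, and
\[
h_{K+D}(Q)\ge-\sum_{v\in S}\log\min_j|\varphi_j(Q)|_v
+\sum_{v\notin S}g_{D,v}(Q)-O(1).
\]
Outside a proper closed subset we have $h_H\le Ch+O(1)$. Now apply (\ref{V}).
\end{proof}

\subsection{Clusters lie on curves}

\begin{lem}\label{Lplane}
There is $d_0\ge2$ such that, for large $N$, every cluster lies on a plane
algebraic curve of degree at most $d_0$.
\end{lem}

\begin{proof}
Fix $k$ with $(k-1)\kappa>3$. On the affine space with coordinates
$x_1,y_1,\dots,x_k,y_k$ let $\omega$ be the standard volume form, and put
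$G_j=F(x_j,y_j)-F(x_1,y_1)$. Up to sign, $\omega$ is the wedge product of the
logarithmic derivatives of $x_1,y_1,\dots,y_k,G_2,\dots,G_k$, multiplied by
\[
\varphi=x_1y_1\cdots y_k\prod_{j=2}^k\frac{G_j}{P'(x_j)}.
\]
If all the pairs $(x_j,y_j)$ belong to one cluster, then (\ref{near}) gives
\[
|\varphi|\le CN^{k+1+(k-1)(\theta-m+1)}=CN^{2-(k-1)\kappa}\le CN^{-1}.
\]
Apply lemma \ref{Lform} with $S=\{\infty\}$ and $\epsilon=1/2$. For large $N$,
all the sets $\cC(n)^k$ lie in one fixed proper closed subset, and $(*)$
finishes the proof.
\end{proof}

\section{Integer Points on Curves}\label{sCurves}

The curve in lemma \ref{Lplane} varies with the cluster. To obtain uniform
statements we shall argue by contradiction and pass to a limit.

\subsection{The limit field}
Fix a sequence $N=(N_i)$ tending to infinity, and a nonprincipal ultrafilter on
the indices. Limits, the symbols $O$ and $o$, and the words ``almost all $i$''
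refer to this ultrafilter. Sequences which agree for almost all $i$ are
identified, and we usually omit the index.

Let $\bK$ be the field of sequences of algebraic numbers of bounded degree and
of height $O(\log N)$. Let $\bK_0$ be the subfield of sequences of height
$o(\log N)$, and $\bZ\subset\bK$ the ring of sequences of rational integers.
Both $\bK$ and $\bK_0$ are algebraically closed. Put
\[
\ell(\alpha)=\lim\frac{\log|\alpha_i|}{\log N_i},\qquad\ell(0)=-\infty .
\]
Liouville's inequality $\bigl|\log|\alpha|\bigr|\le\deg(\alpha)h(\alpha)$ shows
that $\ell$ is finite on $\bK^*$ and vanishes on $\bK_0^*$. Moreover,
\[
\ell(\alpha\beta)=\ell(\alpha)+\ell(\beta),\qquad
\ell(\alpha+\beta)\le\max\{\ell(\alpha),\ell(\beta)\}.
\]
By \emph{reduction} we mean passage to the residue field
$\{\ell\le0\}/\{\ell<0\}$. This field contains $\bK_0$, and in particular has
characteristic zero.

A sequence of automorphisms of $\Qbar$ defines an automorphism of $\bK$, which
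we call a \emph{conjugation}. It preserves $\bK_0$ and fixes $\bZ$.

A sequence $S=(S_i)$ is \emph{admissible} if $s(S)=O(\log N)$. By (\ref{disc}),
any finitely many nonzero elements of $\bK$ are $S$-units, and generate a field
unramified outside $S$, for some admissible $S$.

\subsection{A uniform version of Roth's theorem}

\begin{lem}\label{LRoth}
Let $T\subset\bK$ be finite and nonempty. There is an admissible $S_0$ such
that the following holds for every admissible $S\supset S_0$. Among the
$\tau\in\bK$ which are $S$-integral and unramified outside $S$, all but
countably many satisfy
\begin{equation}\label{roth}
\sum_{v\in S}\log\min_{\alpha\in T}|\tau-\alpha|_v\ge-o(\log N).
\end{equation}
\end{lem}

\begin{proof}
Invert one element of the ring $\Qbar[T]\subset\bK$ so that it becomes the
coordinate ring of a smooth affine variety $W_0$, possibly a point. A set of
generators gives a generic point $Q_0\in W_0(\bK)$. Choose $S_0$ so that $Q_0$
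is integral and unramified outside $S_0$. Let $b_1,\dots,b_e$ be a
transcendence basis taken from the ring.

Suppose the assertion fails. Then for some $\eta>0$ the sum in (\ref{roth}) is
less than $-\eta\log N$ for uncountably many $\tau$. The algebraic closure of a
countable field is countable. So, for any $k$, we can choose such
$\tau_1,\dots,\tau_k$ algebraically independent over $\Qbar(T)$. The point
$Q=(Q_0,\tau_1,\dots,\tau_k)$ then avoids any fixed proper closed subset of
$W_0\times\mathbb A^k$ for almost all $i$.

Take $\omega=db_1\wedge\dots\wedge db_e\wedge dt_1\wedge\dots\wedge dt_k$. For
every choice of $\alpha_1,\dots,\alpha_k\in T$, it has a representation as in
lemma \ref{Lform} with
\[
\varphi=b_1\cdots b_e(t_1-\alpha_1)\cdots(t_k-\alpha_k).
\]
Choose $\epsilon$ with $\epsilon h(Q)\le\log N$. The lemma gives
\[
k\eta\log N\le\sum_jh(b_j)+2s(S)+\log N+O(1),
\]
which is false for large $k$.
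\end{proof}

Take $T=\{0,1\}$. If $u$ and $1-u$ are $S$-units, then by the product formula
the sum (\ref{roth}) for $\tau=u$ equals $-h(u)+O(1)$. So we have, for any
admissible $S$:
\begin{quote}
$(**)$ Among the $u\in\bK$ unramified outside $S$ for which $u$ and $1-u$ are
$S$-units, all but countably many belong to $\bK_0$.
\end{quote}

\subsection{Limit curves}\label{sLimit}
Let $\Gamma_i$ be irreducible plane curves over $\Qbar$ of degree at most
$d_0$. Suppose that $\Gamma_i$ contains a set $\cP_i$ of integer points of
$[N_i,2N_i]^2$, with $|\cP_i|\to\infty$. The sequences $(Q_i)$ with
$Q_i\in\cP_i$ form a set $\cP\subset\bZ^2$. It is \emph{uncountable}, being an
ultraproduct of finite sets of unbounded size.

By B\'ezout's theorem, $\Gamma_i$ is determined by $d_0^2+1$ of its integer
points. By Cramer's rule, it therefore has an equation with integer
coefficients of size $N_i^{O(1)}$. We obtain an irreducible curve
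$\Gamma\supset\cP$ over $\bK$ with an equation over $\bZ$.

Let $\widetilde\Gamma$ be its smooth projective model, and let
$\Sigma\subset\widetilde\Gamma$ be the set of points where $x$ or $y$ has a
pole. The genus of $\widetilde\Gamma$ equals the geometric genus of $\Gamma_i$
for almost all $i$. By the uniform bound quoted in section \ref{sVojta},
\emph{this genus is $0$ or $1$}.

A function $f$ which is regular on $\widetilde\Gamma\setminus\Sigma$ is integral
over $\bK[x,y]$. Hence there is an admissible $S$ such that, for all but
finitely many $Q\in\Gamma(\bZ)$, the values $f(Q)$ are $S$-integral and lie in
one field unramified outside $S$. This field is generated by the coefficients
of an expression of $f$ as a rational function of $x$ and $y$.

\begin{lem}\label{Lgenus1}
If the genus is $1$, then $\widetilde\Gamma$ can be identified with a curve
defined over $\bK_0$, in such a way that the points of $\Sigma$ and all but
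countably many points of $\Gamma(\bZ)$ are $\bK_0$-points.
\end{lem}

\begin{proof}
We use Siegel's reduction to unit equations. Take a point of $\Sigma$ as the
origin, and write $\widetilde\Gamma$ in the form
\[
\zeta^2=(\xi-e_1)(\xi-e_2)(\xi-e_3),\qquad e_1=0,\ e_2=1.
\]
Choose an admissible $S$ containing $2$ such that the differences $e_j-e_l$,
$j\ne l$, are $S$-units. We also require that, for all but finitely many
$Q\in\Gamma(\bZ)$, the numbers $\xi(Q),\zeta(Q),e_3$ are $S$-integers of one
field unramified outside $S$, and $\zeta(Q)\neq0$.

The three numbers $\xi(Q)-e_j$ have even valuations outside $S$. So their
square roots $s_j$ are unramified outside $S$. The numbers $s_j\pm s_l$ are
$S$-units, since their product is $e_l-e_j$. Thus $(**)$ applies to
\[
u_\pm=\frac{s_1\pm s_2}{s_1-s_3}.
\]
Each value of $u_\pm$ comes from finitely many $Q$, because the functions
$\sqrt{\xi-e_j}$ are linearly independent. Hence $u_+,u_-\in\bK_0$ for all but
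countably many $Q$. For these $Q$ the ratios of the $s_j$ lie in $\bK_0$, and
therefore so do $\xi(Q)$, $e_3$ and $\zeta(Q)$.

For $\sigma\in\Sigma$, the same argument applies to the functions
$\xi(Q-\sigma)$ and $\zeta(Q-\sigma)$. So for some $Q$ both $Q$ and $Q-\sigma$
are $\bK_0$-points, and then $\sigma$ is one too.
\end{proof}

We record a consequence. A finite-dimensional space of functions defined over
$\bK_0$ is mapped injectively by evaluation at sufficiently many
$\bK_0$-points, and this map has a left inverse over $\bK_0$. So, in genus $1$:
\begin{quote}
$(*{*}*)$ If $f$ is regular outside $\Sigma$, its coordinates in a basis
defined over $\bK_0$ are $\bK_0$-linear combinations of finitely many values
$f(Q)$, $Q\in\cP$.
\end{quote}

\subsection{Expansion at infinity}
If $z$ has a simple pole at $\sigma\in\Sigma$, every function has a Laurent
expansion $\sum_{j\le d}f_jz^j$ at $\sigma$. The next lemma makes the
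coefficients small, while the leading coefficients behave like nonzero
integers.

\begin{lem}\label{Lexp}
Let $f_1,f_2,f_3\in\bZ[x,y]$ satisfy $\ell(f_l(Q))\le\beta_l$ for all
$Q\in\cP$. There are a point $\sigma\in\Sigma$ and a function $z$ with a simple
pole at $\sigma$ such that:
\begin{enumerate}
\item every Laurent coefficient of $f_l$ has $\ell\le\beta_l$;
\item $\ell(A_1A_2)\ge0$, where $A_l$ is the leading coefficient of $f_l$ if
$f_l$ has a pole at $\sigma$, and $A_l=1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Genus $1$.} Take any $\sigma\in\Sigma$ and any $z$ defined over $\bK_0$.
By $(*{*}*)$, property (1) holds, and it continues to hold after any
conjugation. The nonzero number $A_1A_2$ is a $\bK_0$-linear combination of
elements of $\bZ$, so $\sum_{v\nmid\infty}\log|A_1A_2|_v\le o(\log N)$. By the
product formula, some conjugate of it has $\ell\ge0$. Apply this conjugation to
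$\sigma$ and $z$; it does not change $\Gamma$, $\cP$ or the $f_l$.

\emph{Genus $0$.} Take $\sigma\in\Sigma$ and a coordinate $t$ on
$\widetilde\Gamma$ with $t(\sigma)=\infty$. Ignoring functions which vanish
identically, write
\[
f_l=c_l\prod_{\alpha\in T}(t-\alpha)^{j_{l\alpha}}.
\]
Here $T$ is a nonempty finite set containing $T_\infty=t(\Sigma\setminus\{\sigma\})$,
and $j_{l\alpha}\ge0$ for $\alpha\notin T_\infty$.

Choose an admissible $S\supset S_0$ so that the $c_l$ are $S$-units. We also
require that, for all but finitely many $Q\in\cP$, the number $t(Q)$ is
integral and unramified outside $S$, and $t(Q)-\alpha$ is an $S$-unit for
$\alpha\in T_\infty$. This is possible because $t$ and $1/(t-\alpha)$ are
regular outside $\Sigma$.

Since $\cP$ is uncountable, we can fix such a $Q$ for which
$\tau=t(Q)\notin T$ satisfies (\ref{roth}). Put
\[
r_v=\min_{\alpha\in T}|\tau-\alpha|_v,\qquad
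\delta_v=\sum_{\alpha\in T_\infty}\log\frac{|\tau-\alpha|_v}{r_v}\ge0 .
\]
The product formula and (\ref{roth}) give
\begin{equation}\label{deltav}
\sum_{v\in S}\delta_v=o(\log N).
\end{equation}

Let $f$ be the product of those among $f_1,f_2$ which have a pole at $\sigma$,
and let $ct^d$, $d\ge0$, be its leading term. As $f(Q)\in\bZ$, for finite
$v\in S$ we have
\[
0\ge\log|f(Q)|_v\ge\log(|c|_vr_v^d)-C\delta_v .
\]
On the other hand,
$\sum_{v\in S}\log(|c|_vr_v^d)=d\sum_{v\in S}\log r_v\ge-o(\log N)$. Hence some
archimedean place $v$ satisfies $\log(|c|_vr_v^d)\ge-o(\log N)$. After a
conjugation we may assume that $v$ is given by our fixed embedding.

Let $r$ be a number of least modulus among the $\tau-\alpha$, $\alpha\in T$,
and set $z=(t-\tau)/r$. Then $A_1A_2=cr^d$, which proves (2). Further,
\[
f_l=f_l(Q)\prod_{\alpha\in T}(1+\rho_\alpha z)^{j_{l\alpha}},\qquad
\rho_\alpha=\frac r{\tau-\alpha}.
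\]
We have $\ell(\rho_\alpha)\le0$ for all $\alpha$. By (\ref{deltav}),
$\ell(\rho_\alpha)=0$ for $\alpha\in T_\infty$, since the weights of the places
are bounded below. So all Laurent coefficients at $z=\infty$ of each factor
have $\ell\le0$, and (1) follows.
\end{proof}

\section{The Structure of Clusters}\label{sClusters}

\subsection{Short intervals}

\begin{prop}\label{Pshort}
For each $\gamma\in[0,1)$ there is $B$ with the following property. If
$N\ge B$ and $I$ is an interval of length at most $N^{\gamma+1/B}$, then each
set $\cC(n)\cap I^2$ contains at most $B$ pairs with $|x-y|\ge N^{\gamma-1/B}$.
\end{prop}

\begin{proof}
Otherwise take a counterexample for each $B=i$. By lemma \ref{Lplane}, passing
to an irreducible component puts us in the situation of section \ref{sLimit}.
Write $U=x-y$ and $V=y$, and let $U_0,V_0$ be their values at one point of
$\cP$. On $\cP$,
\[
\ell(U)=\gamma,\qquad\ell(V)=1,\qquad\ell(V-V_0)\le\gamma,\qquad
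\ell(F-n)\le\theta .
\]

\emph{Step 1.} As a polynomial in $U$ and $V$, $F$ consists of the term
$mc_PUV^{m-1}$ and of other monomials $U^aV^b$ with $a\ge1$, $a+b\le m$. For
these other monomials,
\begin{equation}\label{lower}
a\gamma+b\le(\gamma+m-1)-(1-\gamma).
\end{equation}
It follows that $\ell(n)=\gamma+m-1$ and that
$\ell(mc_PUV^{m-1}/n-1)\le\gamma-1$ on $\cP$. Since
$\ell(V/V_0-1)\le\gamma-1$, we also get $\ell(U/U_0-1)\le\gamma-1$.

Apply lemma \ref{Lexp} to $U-U_0$, $V-V_0$ and $F-n$. We obtain expansions
\[
\frac U{U_0}=1+\sum u_jz^j,\qquad \frac V{V_0}=1+\sum v_jz^j,\qquad
\frac Fn=1+\sum\phi_jz^j
\]
in which
\begin{equation}\label{coef}
\ell(u_j),\ \ell(v_j)\le\gamma-1<0,\qquad\ell(\phi_j)\le-(1+\gamma+\kappa).
\end{equation}

\emph{Step 2.} Let $d_1,d_2\ge0$ be the orders of the poles of $U$ and $V$ at
$\sigma$. They are not both zero. So there is $\rho>0$ for which the largest of
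the numbers $\ell(u_j)+j\rho$ and $\ell(v_j)+j\rho$, $j\ge1$, equals zero. In
particular,
\[
\ell(A_1)+d_1\rho\le\gamma,\qquad\ell(A_2)+d_2\rho\le1 .
\]
These inequalities also hold when the corresponding $d_l$ is zero. As
$\ell(A_1A_2)\ge0$, we conclude that
\begin{equation}\label{rho}
(d_1+d_2)\rho\le1+\gamma .
\end{equation}

\emph{Step 3.} Substitute $z=\lfloor N^\rho\rfloor t$ and reduce. The series
$U/U_0$ and $V/V_0$ become polynomials $u(t)$ and $v(t)$, of degrees at most
$d_1$ and $d_2$. They are not both constant, and $u(0)=v(0)=1$. By
(\ref{lower}), the series $F/n$ becomes the nonconstant polynomial $uv^{m-1}$.

Let $e$ be the order of the zero of $uv^{m-1}-1$ at $t=0$. The identity
\[
(uv^{m-1})'=v^{m-2}\bigl(u'v+(m-1)uv'\bigr)
\]
shows that $e\le d_1+d_2$. But $\ell(\phi_e)+e\rho=0$, so (\ref{coef}) gives
$e\rho\ge1+\gamma+\kappa$. This contradicts (\ref{rho}).
\end{proof}

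By proposition \ref{Pshort} and lemma \ref{Lbox}, finiteness of
$\cA(\gamma-1/B)$ implies finiteness of $\cA(\gamma+1/B)$. Hence
$\sup\{\gamma:\cA(\gamma)<\infty\}$ cannot lie in $[0,1)$, that is,
\begin{equation}\label{short}
\cA(\gamma)<\infty\qquad\text{for all }\gamma<1 .
\end{equation}

\subsection{Long intervals}
Let $E$ be the curve $X^3-Y^3=1$. For $R=(X,Y)\in E(\Qbar)$, let $h(R)$ be the
height of $(1:X:Y)$.

\begin{prop}\label{Plong}
There is $M$ such that for every $\delta>0$ there is $B$ with the following
property. Let $N\ge B$. From any cluster $\cC(n)$ one can remove the pairs with
$|x-y|\le N^{1-1/B}$, and the pairs in $B$ suitable squares of side
$N^{1-1/B}$, so that:
\begin{enumerate}
\item if $m\ge4$, nothing remains;
\item if $m=3$, there is a number field $L(n)$ of degree at most $M$ such that
each remaining pair $(x,y)$ has a point $R=(X,Y)\in E(L(n))$ with
\begin{equation}\label{approx}
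\Bigl|X-\frac x\nu\Bigr|,\ \Bigl|Y-\frac y\nu\Bigr|\le N^{-1/M},\qquad
h(R)\le\delta\log N .
\end{equation}
Here $\nu$ is the real cube root of $n/c_P$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M_0=3^{2d_0}$ and $M=M_0^{d_0}$. It suffices to treat each irreducible
component of the curve of lemma \ref{Lplane} separately, using a field of
degree at most $M_0$. We then take the compositum of these fields and replace
$B$ by $d_0B$.

Suppose that for some $\delta$ this fails for every $B=i$, on a component
$\Gamma_i$. Among the pairs of the cluster on $\Gamma_i$ with
$|x-y|>N_i^{1-1/i}$, choose a maximal set $\cP_i$ whose points are
$\frac12N_i^{1-1/i}$-separated in the maximum norm. Then $|\cP_i|>i$, and
section \ref{sLimit} applies.

\emph{Step 1.} On $\cP$ we have $\ell(x)=\ell(y)=\ell(x-y)=1$, so $\ell(n)=m$.
Let $\nu^m=n/c_P$, with $\nu$ real if $m=3$, and put $X=x/\nu$, $Y=y/\nu$. On
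$\cP$,
\begin{equation}\label{fermat}
\ell(X)=\ell(Y)=0,\qquad\ell(X^m-Y^m-1)\le-1 .
\end{equation}
By the separation, distinct points of $\cP$ have distinct reductions in these
coordinates. So the reduction of $\Gamma$ has infinitely many points in common
with the Fermat curve $X^m-Y^m=1$, and contains it as a component.

A component of a reduction cannot have larger geometric genus than the original
curve; this follows, for example, from the semistable reduction theorem. Hence
$(m-1)(m-2)/2\le1$. This is a contradiction when $m\ge4$. From now on $m=3$,
and $\widetilde\Gamma$ has genus $1$.

\emph{Step 2.} Use the model of lemma \ref{Lgenus1}. Let $\Delta$ be the
divisor cut on $\widetilde\Gamma$ by the line at infinity. The space
$\mathcal L$ of functions with polar divisor at most $\Delta$ is defined over
$\bK_0$, has dimension at most $d_0$, and contains $X$ and $Y$. Consider the
equation
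\begin{equation}\label{maps}
f^3-g^3=1,\qquad f,g\in\mathcal L .
\end{equation}
In coordinates, it is a system of cubic equations over $\bK_0$ in at most
$2d_0$ unknowns.

A nonconstant solution is a morphism of bounded degree between two curves of
genus $1$. Such morphisms form finitely many classes modulo translations. In
each class only finitely many send a point of $\Sigma$ to infinity, as a
nonconstant solution must. So the nonconstant solutions are finite in number,
isolated, and defined over $\bK_0$. By B\'ezout's theorem, their multiplicities
sum to at most $M_0$.

By (\ref{fermat}) and $(*{*}*)$, the coordinates of $X$ and $Y$ have
$\ell\le0$, and they satisfy the equations of the system up to errors with
$\ell\le-1$. Their reduction is a solution of (\ref{maps}). It is nonconstant,
since the points of $\cP$ have distinct reductions. So it is one of the
isolated solutions $\Phi=(X_0,Y_0)$ defined over $\bK_0$.

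Let $b$ be one of the unknowns, and $b_0$ its value at $\Phi$. The bound on the
multiplicity gives a polynomial $G$ over $\bK_0$, nonzero at $\Phi$, such that
$G\cdot(b-b_0)^{M_0}$ lies in the ideal of the system. Evaluating at $(X,Y)$,
where $\ell(G)=0$, we get $\ell(b-b_0)\le-1/M_0$. Consequently, at every
$\bK_0$-point $Q\notin\Sigma$,
\begin{equation}\label{close}
\Phi(Q)\in E(\bK_0),\qquad
\ell\bigl((X-X_0)(Q)\bigr),\ \ell\bigl((Y-Y_0)(Q)\bigr)\le-1/M_0 .
\end{equation}

\emph{Step 3.} For almost all $i$, $\Phi$ gives a nonconstant solution $\Phi_i$
of (\ref{maps}) on $\Gamma_i$. This curve and its divisor at infinity are
defined over $\QQ$. So the Galois conjugates of $\Phi_i$ are solutions too, and
by the same count $\Phi_i$ is defined over a field $L_i$ of degree at most
$M_0$.

By our assumption, more than $i$ pairs of the cluster on $\Gamma_i$ have no
approximation (\ref{approx}) by a point of $E(L_i)$. They form an uncountable
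subset of $\Gamma(\bZ)$. By lemma \ref{Lgenus1}, this subset contains a
nonsingular $\bK_0$-point $Q$. But then (\ref{close}) shows that
$\Phi_i(Q_i)\in E(L_i)$ satisfies (\ref{approx}) for almost all $i$, a
contradiction.
\end{proof}

For $m\ge4$, proposition \ref{Plong}, lemma \ref{Lbox} and (\ref{short}) give
$\cA(1)<\infty$. This proves theorem \ref{T2} in that case.

\section{Cubic Spectra}\label{sCubes}

Let $m=3$. A cluster may now contain arbitrarily many well separated pairs, so
it is not enough to examine one cluster at a time. We shall use the equivalence
\begin{equation}\label{two}
\lambda(x)-\lambda(y)=\lambda(x')-\lambda(y')\iff
\lambda(x)-\lambda(x')=\lambda(y)-\lambda(y').
\end{equation}
Throughout this section, points of $E$ are assumed to have nonzero coordinates.

\subsection{Ramification}
For $R=(X,Y)\in E(\Qbar)$, let $q(R)$ be the sum of $\log p$ over the primes
which ramify in $\QQ(X,Y)$ but not in $\QQ(X/Y)$.

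\begin{lem}\label{Lram}
Given $M$ and $\epsilon>0$, there is $B_1$ such that, for every number field
$L$ of degree at most $M$, all but at most $B_1$ points $R\in E(L)$ satisfy
\begin{equation}\label{ram}
q(R)\le\epsilon h(R)+B_1 .
\end{equation}
\end{lem}

\begin{proof}
The field $L$ has boundedly many subfields. So it suffices to count points with
given $L'=\QQ(X,Y)$ and given $\QQ(X/Y)$. They share one value $q$ of $q(R)$.
We may assume that $q$ is large, and we count the points with
$h(R)\le q/\epsilon$. Let the primes of $S$ be those ramified in $L'$. If there
is at least one such point, then $s(S)\le C_M(q/\epsilon+1)$ by (\ref{disc}).

Each of $X$ and $Y$ generates $L'$ over $\QQ(X/Y)$, and has its cube in that
field. At a place where both are integral, one of them is a unit. The extension
is then unramified at that place, unless it lies over $3$. Hence above every
prime $p\ne3$ counted in $q$ there is a place where $R$ is not integral, and
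\[
\sum_{v\in S}\log\max\{1,|X|_v,|Y|_v\}\ge\frac{q-\log3}M .
\]

Apply (\ref{V}) on the $k$-th power of the projective closure of $E$. Here
$K=0$. We take for $D$ and for $H$ the sum of the pullbacks of the three points
at infinity, and we replace $\epsilon$ by $\epsilon/2M$. Any $k$-tuple of our
points outside $Z$ gives
\[
\frac{kq}M\le\frac{2C_Mq}\epsilon+\frac{kq}{2M}+O(1).
\]
For $k>8MC_M/\epsilon$ and large $q$ this is impossible. So all the $k$-tuples
lie in $Z$. Applying $(*)$ to the $X$-coordinates bounds the number of points.
\end{proof}

\subsection{Three points on $E$}

\begin{lem}\label{Lthree}
There is an absolute constant $\epsilon_0>0$ such that, given $M$ and $B_1$,
there is $B_2$ with the following property. For every number field $L$ of
degree at most $M$ there is a nonzero polynomial $\Psi$ of degree at most $B_2$
such that $\Psi(X^3,X'^3)=0$ whenever
\[
R=(X,Y)\in E(L),\quad R'=(X',Y')\in E(L),\quad R''=(X'',Y'')\in E(\Qbar)
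\]
satisfy
\begin{equation}\label{three}
X''/Y''=X/X',\qquad q(R'')\le\epsilon_0h(R'')+B_1 .
\end{equation}
\end{lem}

\begin{proof}
Again we may fix the subfield $L'=\QQ(R,R')$. Put $u=X^3$ and $u'=X'^3$. The
five numbers
\begin{equation}\label{five}
u,\qquad u-1=Y^3,\qquad u',\qquad u'-1=Y'^3,\qquad u-u'=(X/X'')^3
\end{equation}
are nonzero cubes in $L'(R'')$.

In the $(u,u')$-plane, the five corresponding lines and the line at infinity
have four triple points. Let $W$ be the blow-up of $\mathbb P^2$ at these
points, that is, the del Pezzo surface of degree $5$. Let $D$ be the sum of the
strict transforms of the six lines and the four exceptional curves. Then $D$
has normal crossings, $-K$ is ample, and $D\sim-2K$. The five functions
(\ref{five}) have only simple zeros and poles, all on $D$. Together with their
inverses, they generate the coordinate ring of $W\setminus D$.

Normalize $h_{-K}$ to be nonnegative, and write $Q=(u,u')$. The heights of
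$R$, $R'$ and $R''$ are at most $C(h_{-K}(Q)+1)$, with an absolute constant
$C$.

Take $k$ triples as in the statement, with the same $L'$. Let $Q_1,\dots,Q_k$
be the corresponding points, and put $\mathcal H=\sum_jh_{-K}(Q_j)$. Let the
primes of $S$ be those ramified in $L'(R_1'',\dots,R_k'')$. Each pair
$(R_j,R_j')$ generates $L'$, so we may apply (\ref{disc}) to the pair of
smallest height. Also $X_j''/Y_j''\in L'$. Therefore
\begin{equation}\label{sS}
s(S)\le C_M(\mathcal H/k+1)+\sum_jq(R_j'')
\le(C_M/k+C\epsilon_0)\mathcal H+O(1).
\end{equation}

Let $v\notin S$. The logarithms of the $v$-adic absolute values of the numbers
(\ref{five}) are integer multiples of $3\log p_v$. If all of them vanish, then
$g_{D,v}(Q_j)=0$. Otherwise $g_{D,v}(Q_j)\ge3\log p_v$, because the zeros and
poles are simple. So on $W^k$, with the sum of the pullbacks of $D$, the sum
over $v\notin S$ in (\ref{V}) is at most
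\[
\tfrac13\sum_jh_D(Q_j)+O(1)=\tfrac23\mathcal H+O(1).
\]
Since $K+D\sim-K$, any tuple $(Q_1,\dots,Q_k)\notin Z$ satisfies
\[
\tfrac13\mathcal H\le2s(S)+\tfrac1{12}\mathcal H+O(1).
\]
Choose $\epsilon_0$ small and $k$ large. Then (\ref{sS}) gives
$\mathcal H\le C_1$, where $C_1$ depends only on $M$ and $B_1$.

By Northcott's theorem there are boundedly many $Q$ with $h_{-K}(Q)\le C_1$.
All $k$-tuples of the other points lie in $Z$, and $(*)$ completes the proof.
\end{proof}

\subsection{Proof of theorem \ref{T2}}
It remains to bound $\cE$ for $m=3$ and large $N$. Take $M$ from proposition
\ref{Plong}, put $\delta=1/(6M^3)$, and take the corresponding $B$. Take $B_1$
from lemma \ref{Lram} with $\epsilon=\epsilon_0$, and then $B_2$ from lemma
\ref{Lthree}. Fix $\beta<1$ larger than both $1-1/B$ and $1-1/M$. By
(\ref{short}), $\cA(\beta)<\infty$.

To each pair remaining in proposition \ref{Plong}, assign one point $R$
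satisfying (\ref{approx}). Let $G_n(R)$ be the set of pairs in $\cC(n)$ to
which $R$ is assigned. Since $|\nu|\le CN$, the coordinates of $R$ are bounded
away from zero, and $G_n(R)$ lies in a square of side $N^\beta$. By lemma
\ref{Lbox},
\begin{equation}\label{groups}
\sum_n\sum_R\mu(G_n(R))^2\le C .
\end{equation}

Write the polynomial of lemma \ref{Lthree} for the field $L(n)$ as
$\Psi_1(u)\Psi_2(u')\Psi_3(u,u')$, where $\Psi_3$ has no nonconstant factor
depending on a single variable. Call a pair in $\cC(n)$ \emph{marked} if one of
the following holds:
\begin{enumerate}
\item it was removed in proposition \ref{Plong};
\item its point $R$ violates (\ref{ram});
\item its point $R=(X,Y)$ satisfies $\Psi_1(X^3)\Psi_2(X^3)=0$.
\end{enumerate}
The set $\mathcal M(n)$ of marked pairs is covered by the strip
$|x-y|\le N^\beta$ and boundedly many squares of side $N^\beta$. So lemma
\ref{Lbox} gives $\sum_n\mu(\mathcal M(n))^2\le C$.

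The number $\cE$ is the sum of $a_xa_ya_{x'}a_{y'}$ over the solutions of
(\ref{two}). Consider first the solutions in which one of the pairs $(x,y)$,
$(x',y')$, $(x,x')$ is marked. By the Cauchy--Schwarz inequality, they
contribute at most
\[
3\sum_n\mu(\mathcal M(n))\,\mu(\cC(n))\le C\cE^{1/2}.
\]

In any other solution, the three pairs have points $R$, $R'$ and $R''$. The
first two pairs belong to one cluster $\cC(n)$, so they share the number $\nu$.
By (\ref{approx}), both $X/X'$ and $X''/Y''$ equal $x/x'+O(N^{-1/M})$. Their
difference has degree at most $M^2$ and height at most $3\delta\log N+\log2$.
If it were nonzero, Liouville's inequality would bound its modulus below by
$cN^{-3\delta M^2}=cN^{-1/(2M)}$, with $c>0$. For large $N$ this is impossible.

Thus (\ref{three}) holds. Since $(x,y)$ and $(x',y')$ are unmarked, lemma
\ref{Lthree} gives $\Psi_3(X^3,X'^3)=0$. For a given $R$ this leaves at most
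$9B_2$ possibilities for $R'$, and vice versa. So these solutions contribute at
most
\[
\sum_n\ \sum_{\Psi_3(X^3,X'^3)=0}\mu(G_n(R))\,\mu(G_n(R'))
\le9B_2\sum_n\sum_R\mu(G_n(R))^2,
\]
which is bounded by (\ref{groups}). We have shown that $\cE\le C\cE^{1/2}+C$.
Hence $\cA(1)<\infty$, and the theorem is proved.\qed

\section{Menshov Spectra}\label{sMenshov}

\subsection{Proof of part (1) of theorem \ref{T1}}
By theorem \ref{T2}, the positive and the negative halves of $\Lambda$ are
$\Lambda(4)$ sets, and hence so is $\Lambda$. The Paley--Zygmund inequality
gives $c>0$ such that every trigonometric polynomial $f$ with spectrum in
$\Lambda$ satisfies $|f|\ge\frac12\|f\|_2$ on a set of measure at least $c$.

Therefore a sequence of such polynomials which converges in measure is a Cauchy
sequence in $L^2$. Applied to partial sums, this gives $\sum|c_n|^2<\infty$. In
particular, no function outside $L^2(\TT)$ can be represented, or even
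approximated in measure, using the frequencies $\Lambda$.\qed

\subsection{Proof of part (2) of theorem \ref{T1}}
We use the finite symmetric sets $B(s,a)\subset\ZZ$, defined in \cite{KO} for
positive integers $s$ and $a$. They have the following two properties
(\cite{KO}, proposition 3.1 and lemma 3.5).
\begin{enumerate}
\item For each $b\in B(s,a)$ there is an integer $l(b)$ with $|l(b)|<C(s)$ and
$|b-l(b)a|<C(s)$, and the map $b\mapsto l(b)$ is injective.
\item Suppose that $s_j\to\infty$ and $\nu_j-\max B(s_j,a_j)\to\infty$. Then
any set containing all the sets $\pm\nu_j+B(s_j,a_j)$ is a Menshov spectrum.
\end{enumerate}
For each $s$ choose a large integer $k_s$, so that the intervals
$[k_s-C(s),k_s+C(s)]$ are disjoint. Put
\[
\lambda(k_s+l(b))=P(k_s)+b,\qquad b\in B(s,P'(k_s)),
\]
and $\lambda(k)=P(k)$ for all other $k$. By Taylor's formula,
$|\lambda(k)-P(k)|\le C'(s)k^{m-2}$ on the $s$-th interval. If $k_s$ is large
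enough, this is at most $k^{m-2}\sqrt{w(k)}$, and the second property applies
with $\nu_s=P(k_s)$. So $\{\pm\lambda(k)\}$ is the required spectrum.\qed

\subsection{{}}
Since a Menshov spectrum is never a $\Lambda(4)$ set, part (2) also shows that
the exponent $m-2$ in theorem \ref{T2} cannot be increased. The endpoint, a
perturbation of size $O(k^{m-2})$, is not decided here: both lemma \ref{Lplane}
and proposition \ref{Pshort} need $\kappa>0$.

\end{document}
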